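\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand\set[1]{\left\{#1\right\}}
\newcommand\idist[1]{\langle#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Cassels' problem without rigidity theorems]
{Cassels' problem and cubic numbers without rigidity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira proved that the property
\[
\forall \ga,\delta\in\bR,\quad
\liminf_{|n|\to\infty}|n|\idist{n\al-\ga}\idist{n\be-\delta}=0
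\]
holds for almost every pair $\al,\be$, and also whenever $1,\al,\be$ is a
basis of a totally real cubic field. We give a short proof of both
statements, together with their stronger forms for lattices, which solve a
problem of Cassels in every dimension $d\ge3$. The original proof quotes
rigidity theorems of Berend, of Ratner, and of Lindenstrauss and Weiss. Ours
quotes only Dirichlet's unit theorem, Kronecker's theorem and the ergodicity
of one diagonal flow.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
We write $X_d$ for the space of lattices of covolume one in $\bR^d$, with its
invariant probability measure, and $A$ for the group of matrices
$a=\diag(a_1,\dots,a_d)$ with positive diagonal and determinant one. A
\textit{grid} of a lattice $x$ is a coset $x+w$ with $w\in\bR^d$. Put
$N(w)=w_1\cdots w_d$. The \textit{inhomogeneous minimum} of $x$ is
\[
\mu(x)=\sup_y\,\inf_{w\in y}|N(w)|,
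\]
where $y$ runs over the grids of $x$. Following \cite{Sh}, we call $x$
\textit{GDP} if $N(y)$ is dense in $\bR$ for every grid $y$ of $x$. Such a
lattice has $\mu(x)=0$. The distance from $\theta\in\bR$ to $\bZ$ is written
$\idist{\theta}$.

\subsection{Cassels' problem}
By a theorem of Davenport \cite{D}, $\mu$ has a positive lower bound on
$X_2$. Cassels \cite[p.~307]{Ca} asked whether $\inf\mu=0$ on $X_d$ when
$d\ge3$. Shapira \cite{Sh} answered this in the following strong form.

\begin{theorem}[Shapira]\label{lattices}
Let $d\ge3$. Every $x\in X_d$ whose $A$-orbit is dense is GDP. In particular,
almost every $x\in X_d$ is GDP and has $\mu(x)=0$.
\end{theorem}

\subsection{Diophantine approximations}
To a column vector $v\in\bR^{d-1}$ we attach the matrices and lattices
\[
h_v=\begin{pmatrix}I_{d-1}&v\\0&1\end{pmatrix},\quad
g_v=\begin{pmatrix}1&v^t\\0&I_{d-1}\end{pmatrix},\qquad
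x_v=h_v\bZ^d,\quad z_v=g_v\bZ^d.
\]
The two lattices govern, respectively, the properties
\begin{align}
\forall\vec\ga\in\bR^{d-1},&\quad
\liminf_{|n|\to\infty}|n|\prod_{i=1}^{d-1}\idist{nv_i-\ga_i}=0,\label{C1}\\
\forall\ga\in\bR,&\quad
\liminf_{\prod|n_i|\to\infty}\Big(\prod_{i=1}^{d-1}|n_i|\Big)
\Big\langle\sum_{i=1}^{d-1}n_iv_i-\ga\Big\rangle=0.\label{C2}
\end{align}

\begin{theorem}[Shapira]\label{vectors}
Let $d\ge3$. For Lebesgue almost every $v\in\bR^{d-1}$, the lattices
$x_v,z_v$ are GDP, and \eqref{C1} and \eqref{C2} hold.
\end{theorem}

\begin{theorem}[Shapira]\label{cubic}
Let $v=(\al,\be)^t$, where $1,\al,\be$ is a basis of a totally real cubic
field. Then $x_v,z_v$ have dense $A$-orbits in $X_3$ and are GDP, and
\eqref{C1} and \eqref{C2} hold.
\end{theorem}

The purpose of this paper is to give a simpler proof of these three theorems.
It has two parts.

Theorems~\ref{lattices} and~\ref{vectors} follow from the existence of a
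single GDP lattice. We obtain one by applying a shear to a lattice coming from
a number field (Theorem~\ref{shear}). The proof takes place on the product of
a line and a torus, where the units act linearly, and consists of two
applications of one elementary lemma.

For Theorem~\ref{cubic} we must show that a particular orbit is dense
(Theorem~\ref{density}). Its closure contains a translate of a compact orbit.
We observe that the map $\theta\mapsto\Tr\theta-\theta$ produces a second
cubic lattice, about which this translate can be magnified. After one
magnification the first rows of our matrices fill an open set, and almost every
first row forces a dense orbit. This replaces all use of unipotent dynamics.

\subsection{Remarks}
\begin{enumerate}
\item The proof of Theorem~\ref{lattices} in \cite{Sh} treats irrational grids
by Berend's theorem \cite{B}. It treats rational grids by an induction on the
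roots of $SL_d(\bR)\ltimes\bR^d$, modelled on Lindenstrauss and Weiss
\cite{LW}, followed by Ratner's theorem \cite{R}. The proof of
Theorem~\ref{cubic} there also depends on Ratner's theorem and on the orbit
closure results of \cite{LW}. We use none of these. The three classical facts
that we do use are stated in \S\ref{basic}. All three hold for $d=2$, where
Theorem~\ref{lattices} is false.

\item Gorodnik and Vishe \cite{GV} obtained a rate of approximation for almost
every lattice and almost every pair. They avoid Ratner's theorem, but use
exponential mixing, Baker's theorem and Z.~Wang's effective form of Berend's
theorem. Lindenstrauss and Shapira \cite{LS} proved \eqref{C1} and \eqref{C2}
for bases of all real number fields of degree at least three, using Ratner's
measure classification. We do not recover these extensions. For a $p$-adic
analogue see \cite{AGVY}. Moshchevitin \cite{Mos} has shown that linear
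independence of $1,\al,\be$ over $\bQ$ does not suffice for \eqref{C1}. The
separate results of \cite{Sh} on dependent pairs and irregular orbits are not
discussed here.

\item Several of our steps are borrowed. Magnifying a small displacement by
units goes back to Cassels and Swinnerton-Dyer \cite{CaSD}, and is central in
\cite{LW} and \cite{Sh}. Lemma~\ref{finite orbit} is a weak form of Berend's
theorem, and its proof adapts Furstenberg's difference set argument \cite{F} as
simplified by Boshernitzan \cite{Bo}. Lemmas~\ref{units}, \ref{inheritance},
\ref{rows} and~\ref{translation} are standard, and have counterparts in
\cite{Sh}. The choice of signs in the proof of Theorem~\ref{shear} is also made
in \cite{GV}. The case of a constant curve in Lemma~\ref{zoom} is used in
\cite{Sh} and \cite{LS}. To our knowledge, the new points are the treatment of
all grids by the one Lemma~\ref{magnify}, and the proof of
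Theorem~\ref{density}.
\end{enumerate}

\section{Basic notions and classical facts}\label{basic}

From now on $d\ge3$. A lattice of any covolume is regarded as a point of $X_d$
by rescaling it. Thus $GL_d(\bR)$ acts on $X_d$, and every positive diagonal
matrix acts as an element of $A$. Rescaling a lattice or permuting the
coordinates affects neither the GDP property nor the density of the $A$-orbit.
We put
\[
f_t=\diag(e^t,1,\dots,1).
\]

Let $K$ be a totally real field of degree $d$, with embeddings
$\sig_1,\dots,\sig_d$ listed in any order, and let
$\vphi=(\sig_1,\dots,\sig_d)^t:K\to\bR^d$. Such fields exist for every $d$,
for instance inside $\bQ(\cos(2\pi/\ell))$ for a prime $\ell\equiv1\pmod{2d}$.
If $M$ is the $\bZ$-span of a basis of $K$, then $\Lam=\vphi(M)$ is a lattice,
which we call \textit{algebraic}. Its \textit{unit group} $H<A$ consists of the
matrices $\diag(\sig_1\omega,\dots,\sig_d\omega)$, where $\omega$ is a totally
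positive unit with $\omega M=M$. Every element of $H$ preserves $\Lam$.

\medskip\noindent
\textbf{Dirichlet's unit theorem} \cite[Ch.~2]{BS}. \textit{The units of a
totally real field of degree $k$ have rank $k-1$. The group $H$ is discrete and
cocompact in $A$.}

\medskip\noindent
\textbf{Kronecker's theorem.} \textit{Let $L$ be a lattice in a real vector
space $V$, and let $e\in V$. The set $\bR e+L$ is dense if and only if no
nonzero linear form with integer values on $L$ vanishes at $e$. In that case
every point of $V/L$ is a limit of points $t_ne+L$ with $t_n\to+\infty$.}

\medskip\noindent
\textbf{Moore's theorem} \cite{Mo}. \textit{The flow $f_t$ on $X_d$ is
ergodic.}

\medskip
Call $x\in X_d$ \textit{generic} if every point of $X_d$ is a limit of points
$f_{t_n}x$ with $t_n\to+\infty$. Almost every $x$ is generic, by the ergodic
theorem applied to a countable base of open sets. A generic lattice has a dense
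$A$-orbit.

\section{The action of the units}\label{compact}

Fix an algebraic lattice $\Lam$ with unit group $H$, and let $T=\bR^d/\Lam$.
The points of $T$ are the grids of $\Lam$.

\begin{lemma}\label{units}
Let $H'<H$ have finite index.
\begin{enumerate}
\item Given $a^{(n)}\in A$, there are $b^{(n)}\in A$ with
$b^{(n)}a^{(n)}\in H'$ such that a subsequence of $b^{(n)}$ converges in $A$.
\item Each of the characters $a\mapsto a_i$ and $a\mapsto a_i/a_j$
$(i\ne j)$ maps $H'$ onto a dense subgroup of $(0,\infty)$.
\item A nonzero linear form with integer values on $\Lam$ has no zero
coefficient. Hence each coordinate half-axis has dense image in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $A/H'$ is compact.

For (2) it suffices to show that the image has rank greater than one. The
character $a_i$ is injective on $H'$, which has rank $d-1$. The kernel of
$a_i/a_j$ comes from units of the proper subfield on which $\sig_i=\sig_j$. It
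therefore has rank at most $d/2-1$, and the image has rank at least $d/2>1$.

For (3), the form induces a nonzero $\bQ$-linear map $K\to\bQ$. This map is
$\theta\mapsto\Tr(\lambda\theta)$ for some nonzero $\lambda\in K$, so the
coefficients of the form are the numbers $\sig_i\lambda\ne0$. The last
assertion follows from Kronecker's theorem.
\end{proof}

We let $H$ act on $\bR\times T$, and $A$ on $\bR\times\bR^d$, by the formula
\begin{equation}\label{action}
a(t,y)=(ta_1/a_2,\,ay).
\end{equation}

\begin{lemma}[Magnification]\label{magnify}
Let $C\subset\bR\times T$ be closed and invariant under a subgroup $H'<H$ of
finite index. If $C$ contains a sequence $(t_n,y_n)\to(0,0)$ with all
$y_n\ne0$, then $C\supset\set{0}\times T$.
\end{lemma}

\begin{proof}
Lift $y_n$ to nonzero vectors $w^{(n)}\to0$. After passing to a subsequence we
are in one of two cases.
\begin{itemize}
\item For some fixed $i\ge2$, all the numbers $r_n=|w^{(n)}_i|$ are nonzero.
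Let $a^{(n)}\in A$ have first entry $r_n$, $i$-th entry $r_n^{-1}$, and
remaining diagonal entries $1$.
\item All $w^{(n)}$ lie on the first axis. Put $i=1$, $r_n=|w^{(n)}_1|$ and
$a^{(n)}=\diag(r_n^{-1},r_n^{-1},r_n^2,1,\dots,1)$.
\end{itemize}
In both cases $a^{(n)}(t_n,w^{(n)})\to(0,\pm e_i)$ along a subsequence. By
Lemma~\ref{units}(1), $C$ contains $(0,ce_i+\Lam)$ for some $c\ne0$. By (2), it
contains these points for all $c$ of the same sign. By (3), it contains
$\set{0}\times T$.
\end{proof}

\begin{lemma}\label{finite orbit}
Every nonempty closed $H$-invariant set $B\subset T$ contains a point fixed by
a subgroup of finite index in $H$.
\end{lemma}

\begin{proof}
If $B=T$, take the point $0$. Assume $B\ne T$. Halving the vectors of a basis
of $\Lam$ one at a time, in cyclic order, gives finite subgroups
$\set{0}=G_0<G_1<\cdots$ of $T$, each of index two in the next, whose union is
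dense. The compact sets
\[
B_k=\set{y\in T: y+G_k\subset B}
\]
decrease from $B_0=B$ and have empty intersection. So there is a $k$ with
$B_k\ne\emptyset$ and $B_{k+1}=\emptyset$. As $H$ permutes the finitely many
points of $T$ killed by $2^k$, a subgroup $H'$ of finite index fixes $G_k$
pointwise, and hence preserves $B_k$.

If $y,y'\in B_k$ had $y'-y\in G_{k+1}\setminus G_k$, then $y$ would lie in
$B_{k+1}$. Thus $B_k-B_k\ne T$. Lemma~\ref{magnify}, applied to
$\set{0}\times(B_k-B_k)$, shows that $0$ is isolated in $B_k-B_k$. The compact
set $B_k$ is therefore finite, and any of its points will do.
\end{proof}

\section{Dynamics and GDP lattices}\label{existence}

\subsection{Inheritance}

\begin{lemma}\label{inheritance}
If $\overline{Ax}$ contains a GDP lattice, then $x$ is GDP.
\end{lemma}

\begin{proof}
For a nonempty open interval $I$, let $Z_I\subset X_d$ be the set of lattices
having a grid on which $N$ takes no value in $I$. This set is $A$-invariant. It
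is also closed. Indeed, suppose that $g_n\to g$ in $SL_d(\bR)$ and that $N$
avoids $I$ on $g_n(\bZ^d+w^{(n)})$, where $w^{(n)}\in[0,1]^d$. Then $N$ avoids
$I$ on $g(\bZ^d+w)$ for any limit point $w$ of $w^{(n)}$. If $x$ is not GDP, it
lies in some $Z_I$, and then so does all of $\overline{Ax}$.
\end{proof}

\subsection{An explicit GDP lattice}
Let $u(t)\in SL_d(\bR)$ be the shear $w\mapsto w+tw_2e_1$.

\begin{theorem}\label{shear}
If $\Lam$ is algebraic and $s\ne0$, then $u(s)\Lam$ is GDP.
\end{theorem}

\begin{proof}
Fix an open interval $I$ and a point $c\in I$. Let
\[
F=\set{(t,y)\in\bR\times T: N(u(t)w)\notin I\text{ for all }w\in y}.
\]
We must show that $F$ does not meet $\set{s}\times T$. The set $F$ is closed.
It is invariant under the action \eqref{action} of $H$, because
$au(t)=u(ta_1/a_2)a$. It has two further properties.
\begin{enumerate}
\item[(a)] \textit{$F$ does not contain $\set{0}\times T$.} This is because $N$
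takes the value $c$ on $\bR^d$.
\item[(b)] \textit{For no $y$ does $F$ contain the ray $\set{(t,y):ts>0}$.}
The grid $y$ meets every large cube, so it contains a point $w$ with
$w_2,\dots,w_d>1$, $|w_1|>|c|$ and $sw_1<0$. The solution $t$ of
\[
N(u(t)w)=N(w)+tw_2^2w_3\cdots w_d=c
\]
then has the sign of $s$.
\end{enumerate}

Suppose that $(s,y')\in F$. Let $B$ be the set of $y\in T$ for which $(0,y)$
lies in the closure of the orbit $H(s,y')$. It is closed and $H$-invariant. It
is nonempty, since $T$ is compact and $a_1/a_2$ takes arbitrarily small values
on $H$. By Lemma~\ref{finite orbit}, some $y\in B$ is fixed by a subgroup $H'$
of finite index. By the definition of $B$, there are points
\[
(t_n,y+y_n)\in F,\qquad t_ns>0,\qquad (t_n,y_n)\to(0,0).
\]
If some $y_n$ is zero, then the $H'$-orbit of $(t_n,y)$ is dense in the ray of
(b), by Lemma~\ref{units}(2). This contradicts (b). If no $y_n$ is zero, then
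Lemma~\ref{magnify} applies to $F-(0,y)$ and contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
The closure of a dense orbit contains $u(1)\Lam$, so Theorem~\ref{shear} and
Lemma~\ref{inheritance} apply. Almost every lattice is generic, and so has a
dense orbit.
\end{proof}

\subsection{Almost every vector}

\begin{lemma}\label{rows}
There is a set $R\subset\bR^d$ of full Lebesgue measure, invariant under
nonzero scalars, such that $g\bZ^d$ is generic for every $g\in GL_d(\bR)$ whose
first row lies in $R$.
\end{lemma}

\begin{proof}
If $g,g'\in GL_d(\bR)$ have proportional first rows, then $p=g'g^{-1}$ has
first row $(*,0,\dots,0)$. Hence $f_tpf_{-t}$ converges to an invertible block
diagonal matrix as $t\to+\infty$. Since $f_tg'=(f_tpf_{-t})f_tg$, the lattice
$g'\bZ^d$ is generic whenever $g\bZ^d$ is. Genericity thus depends only on the
line spanned by the first row. It holds for almost every $g$, and so, by
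Fubini's theorem, for almost every first row.
\end{proof}

\begin{lemma}\label{translation}
If $Az_v$ is dense, then so is $Ax_v$, both lattices are GDP, and \eqref{C1}
and \eqref{C2} hold.
\end{lemma}

\begin{proof}
The dual lattice of $x_v$ is
$\set{(\vec n,k-\vec n\cdot v):\vec n\in\bZ^{d-1},\,k\in\bZ}$. It is obtained
from $z_v$ by permuting the coordinates and changing one sign. These operations
and duality are homeomorphisms of $X_d$ taking $A$-orbits to $A$-orbits. So
$Ax_v$ is dense, and both lattices are GDP by Theorem~\ref{lattices}.

Fix $\vec\ga$. The points
\[
w=(k_1+nv_1-\ga_1,\dots,k_{d-1}+nv_{d-1}-\ga_{d-1},\,n),\qquad k_i,n\in\bZ,
\]
form a grid of $x_v$. Choose a sequence of them with $0<|N(w)|\to0$. For fixed
$n$ the nonzero values of $|N(w)|$ are bounded away from zero, so
$|n|\to\infty$ along the sequence. As
$|n|\prod\idist{nv_i-\ga_i}\le|N(w)|$, we obtain \eqref{C1}.

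For \eqref{C2}, choose such a sequence among the points
$(k+\vec n\cdot v-\ga,\vec n)$, which form a grid of $z_v$. All $n_i$ are
nonzero, and for the same reason as before no $\vec n$ occurs infinitely often.
Hence $\prod|n_i|\to\infty$, and \eqref{C2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vectors}]
Since $R$ has full measure and is invariant under scalars, it contains the
first row $(1,v^t)$ of $g_v$ for almost every $v$. Apply Lemmas~\ref{rows}
and~\ref{translation}.
\end{proof}

\subsection{Orbits accumulating on a compact orbit}
The general criterion \cite[Theorem~4.5]{Sh} is not needed for our three
theorems, but it too follows from Theorem~\ref{shear}, by the method of
\cite{CaSD} and \cite{LW}. It is classical that every compact $A$-orbit
contains an algebraic lattice (see \cite{LW}), so the criterion may be stated
as follows.

\begin{corollary}
If $\overline{Ax}\setminus Ax$ contains an algebraic lattice $\Lam$, then $x$
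is GDP.
\end{corollary}

\begin{proof}
The set $E=\set{g\in SL_d(\bR):g\Lam\in\overline{Ax}}$ is closed and invariant
under conjugation by $H$. By Lemma~\ref{units}(1), any limit of $A$-conjugates
of elements of $E$ has an $A$-conjugate in $E$.

By hypothesis $E$ contains nondiagonal matrices tending to the identity. After
permuting the coordinates and passing to a subsequence, the off-diagonal parts
of their first rows have norms $r_n>0$. Their conjugates by
$\diag(r_n^{-1},1,\dots,1)$ accumulate at a matrix $g_v$ with $v\ne0$. So $E$
contains a matrix of this form, and we may assume $v_1\ne0$. Its conjugates by
$\diag(1,1,n,\dots,n)$ tend to $u(v_1)$. Hence $u(s)\in E$ for some $s\ne0$,
and Theorem~\ref{shear} and Lemma~\ref{inheritance} apply.
\end{proof}

\section{Dense orbits from cubic fields}\label{dense orbits}

In this section $d=3$.

\begin{lemma}\label{zoom}
Let $\Lam$ be algebraic and let $Z\subset X_3$ be closed and $A$-invariant. Let
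\[
p(s)=\begin{pmatrix}\lambda(s)&\xi(s)\\ \eta(s)&m(s)\end{pmatrix}\in GL_3(\bR)
\]
be a smooth curve defined near $s=0$, with diagonal blocks of sizes $1$ and
$2$. Suppose that $\xi(0)=0$ and that $p(s)\Lam\in Z$ for all small $s$. Then,
for every positive diagonal matrix $a$,
\[
\begin{pmatrix}\lambda(0)&\xi'(0)\\0&m(0)\end{pmatrix}a\Lam\in Z.
\]
\end{lemma}

\begin{proof}
Rescaled to have determinant one, the matrices $f_t$ form the kernel of the
character $a_2/a_3$ on $A$. By Lemma~\ref{units}(2), this kernel has dense
image in the torus $A/H$. Kronecker's theorem gives $t_n\to+\infty$ with
$f_{t_n}\Lam\to a\Lam$. For large $t$ the set $Z$ contains
\[
f_t\,p(e^{-t})\Lam=
\begin{pmatrix}\lambda(e^{-t})&e^t\xi(e^{-t})\\
e^{-t}\eta(e^{-t})&m(e^{-t})\end{pmatrix}f_t\Lam.
\]
Now pass to the limit along $t_n$.
\end{proof}

Up to the order of the rows, the next statement is \cite[Theorem~5.1]{Sh}.

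\begin{theorem}\label{density}
Let $\Lam\subset\bR^3$ be algebraic. Suppose that $p\in GL_3(\bR)$ has first
row $(*,0,0)$ and second row $(*,b,c)$, where $bc\ne0$. Then $Ap\Lam$ is dense
in $X_3$.
\end{theorem}

\begin{proof}
Let $Z=\overline{Ap\Lam}$. Lemma~\ref{zoom}, applied to the constant curve $p$,
gives an invertible matrix $q$ with second row $(0,b,c)$ such that
\begin{equation}\label{translate}
qa\Lam\in Z\quad\text{for every positive diagonal matrix }a.
\end{equation}

We rewrite these lattices in terms of a second algebraic lattice. As $\vphi(K)$
is dense in $\bR^3$, there is $\kappa\in K$ with $\sig_2\kappa/b>0$ and
$\sig_3\kappa/c>0$. Put
\[
D=\diag(\sig_1\kappa,\sig_2\kappa,\sig_3\kappa),\qquad
J=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
Both matrices are invertible, and
\[
D\vphi(\theta)=\vphi(\kappa\theta),\qquad
J\vphi(\theta)=\vphi(\Tr\theta-\theta).
\]
So $\Lam'=JD\Lam$ is again algebraic. For $|s|<1$ let
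\[
P(s)=q\,\diag\Big(1,\ (1+s)\frac{\sig_2\kappa}{b},\
(1-s)\frac{\sig_3\kappa}{c}\Big)D^{-1}J^{-1}.
\]
By \eqref{translate} we have $P(s)\Lam'\in Z$. The second row of $P(s)$ is
\[
(0,\,1+s,\,1-s)J^{-1}=(1,-s,s).
\]

Let $\tau$ be the matrix exchanging the first two coordinates.
Lemma~\ref{zoom} applies to the lattice $\Lam'$, the closed $A$-invariant set
$\tau Z$ and the curve $\tau P(s)$. It gives an invertible matrix $q'$ with
first row $(1,-1,1)$ such that $q'a\Lam'\in\tau Z$ for every positive diagonal
matrix $a$. Write $\Lam'=g\bZ^3$. The first row of $q'ag$ is
$(a_1,-a_2,a_3)g$. As $a$ varies, these rows fill an open subset of $\bR^3$, so
one of them lies in the set $R$ of Lemma~\ref{rows}. Thus $\tau Z$ contains a
generic lattice, and $Z=X_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $K=\bQ(\al,\be)$, with $\sig_1$ the inclusion into $\bR$. Let $g$ be the
matrix with rows $(1,\sig_i\al,\sig_i\be)$, so that $\Lam=g\bZ^3$ is algebraic.
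Put $p=g_vg^{-1}$, so that $p\Lam=z_v$. The first rows of $g$ and $g_v$ agree,
hence the first row of $p$ is $(1,0,0)$. The second coordinate is an integer at
every point of $z_v$, so the second row of $p$ has integer values on $\Lam$. By
Lemma~\ref{units}(3) it has no zero entry. Theorem~\ref{density} shows that
$Az_v$ is dense, and Lemma~\ref{translation} gives the remaining assertions.
\end{proof}

\end{document}
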